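# A short proof of Faenzi's classification of rank two aCM bundles on a smooth cubic surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faenzi showed that the indecomposable arithmetically Cohen–Macaulay bundles of rank two on a smooth cubic surface fall into twelve types. We give a short, uniform proof of his theorem, covering resolutions, Chern classes, families and stability. One lemma on destabilizing line bundles shows that the non-simple bundles form a single type. For the simple bundles, Riemann–Roch and the Hodge index theorem give exactly the other eleven.

## 1. Introduction

Let $X\subset\mathbb P^3$ be a smooth complex cubic surface with hyperplane class $H$. A vector bundle $E$ on $X$ is *aCM* if $H^1(E(t))=0$ for all $t\in\mathbb Z$. It is *normalized* if $H^0(E)\ne0=H^0(E(-1))$; exactly one twist of any bundle is normalized. It is *simple* if $\operatorname{End}E=\mathbb C$. Stability means slope stability with respect to $H$, and *unstable* means not semistable.

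An aCM bundle has a minimal graded free resolution on $\mathbb P^3$ of the form
$$0\to \operatorname{Syz}\to\operatorname{Gen}\to E\to0 .$$
We write $\mathcal O=\mathcal O_{\mathbb P^3}$. The letters $L,C,T$ denote classes of lines, conics and twisted cubics on $X$. The expressions $L_1+L_2$ and $C+L$ always assume $L_1\cdot L_2=0$ and $C\cdot L=0$.

**Theorem** (Faenzi [F]). *The normalized indecomposable aCM bundles of rank two on $X$ are described by the following table.*

| Type | Gen | Syz | $c_1$ | $c_2$ | num | dim | stab |
|---|---|---|---|---|---|---|---|
| A1 | $\mathcal O^6$ | $\mathcal O(-1)^6$ | $2H$ | 5 | 1 | 5 | ss, st |
| A2 | $\mathcal O^6$ | $\mathcal O(-1)^6$ | $H+T$ | 4 | 72 | 3 | ss, st |
| A3 | $\mathcal O^6$ | $\mathcal O(-1)^6$ | $H+C+L$ | 3 | 270 | 1 | ss, st |
| B1 | $\mathcal O^5$ | $\mathcal O(-1)^4\oplus\mathcal O(-2)$ | $H+C$ | 3 | 27 | 2 | u, st |
| B2 | $\mathcal O^5$ | $\mathcal O(-1)^4\oplus\mathcal O(-2)$ | $H+L_1+L_2$ | 2 | 216 | 0 | st |
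| C1 | $\mathcal O\oplus\mathcal O(-1)^4$ | $\mathcal O(-2)^5$ | $H-C$ | 1 | 27 | 2 | u, st |
| C2 | $\mathcal O\oplus\mathcal O(-1)^4$ | $\mathcal O(-2)^5$ | $H-L_1-L_2$ | 0 | 216 | 0 | st |
| D | $\mathcal O^4$ | $\mathcal O(-1)^2\oplus\mathcal O(-2)^2$ | $H+L$ | 2 | 27 | 1 | ss, st |
| E | $\mathcal O^3\oplus\mathcal O(-1)$ | $\mathcal O(-1)\oplus\mathcal O(-2)^3$ | $H$ | 2 | 1 | 2 | u, st |
| F | $\mathcal O^2\oplus\mathcal O(-1)^2$ | $\mathcal O(-2)^4$ | $C=H-L$ | 1 | 27 | 1 | ss, st |
| G | $\mathcal O\oplus\mathcal O(-1)^3$ | $\mathcal O(-2)^3\oplus\mathcal O(-3)$ | $0$ | 1 | 1 | 2 | u, ss |
| H | $\mathcal O^3$ | $\mathcal O(-2)^3$ | $T$ | 1 | 72 | 0 | st |

*More precisely:*

1. *Every such bundle has the resolution and Chern classes of one of the rows. In each row $c_1$ has "num" possible values, and all of them occur.*
2. *Outside type G the bundles are simple. Those with a given $c_1$ all belong to one flat family with irreducible base. The stable ones form a smooth irreducible open subset, of dimension "dim", of the moduli space of stable bundles.*
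3. *Type G consists of one strictly semistable bundle for each point of $X$ and one unstable bundle for each line on $X$.*
4. *For each value of $c_1$, the last column lists exactly which of unstable (u), strictly semistable (ss) and stable (st) bundles occur. There are only finitely many unstable bundles.*

### Previous work

To my knowledge, the only complete proof is the original one in [F]. It first analyses the degree patterns of square matrices of sizes 3 to 6, using tables of extensions between all pairs of aCM line bundles. It then determines Chern classes and stability for each resolution in turn, by Cayley–Bacharach arguments on possibly reducible curves.

Parts of the theorem have other proofs. Beauville [B] constructed bundles of type A1. Casanellas and Hartshorne [CH] recovered the three rows A in their study of Ulrich bundles of any rank; see also [CKM] for del Pezzo surfaces. Pons-Llopis and Tonini [PT] classified aCM line bundles on del Pezzo surfaces.

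### What is new

The theorem is Faenzi's. What is new is a proof that finds the Chern classes first and the resolutions afterwards, with no case analysis of matrices and no tables of extensions. The main step is Lemma 2, which identifies the non-simple and the unstable bundles at once.

The proof also reduces the table to one rule. Put $N=c_1-H$ and $n=N\cdot H$. The eleven types other than G correspond exactly to the classes with
$$N^2\ge-2,\qquad -2\le n\le3 ,$$
and for these
$$c_2=2+\tfrac12(N^2+n),\qquad \dim=N^2+2 .$$
Strictly semistable bundles occur exactly when $n$ is odd, and unstable ones exactly when $N^2=0$.

Several tools are borrowed. Studying a non-simple rank two bundle through a nilpotent endomorphism goes back to Schwarzenberger [S]. The bound $\chi(E\otimes E^*)\le1$ for simple bundles is standard on del Pezzo surfaces. The duality $E\mapsto E^*(1)$, the use of extensions of line bundles as examples, and the parametrization by Hilbert schemes all appear in [F]. We use the last in the form given in [CH, Proposition 3.1]. No result of [F] or [CH] is assumed.

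## 2. Divisor classes

For a divisor class $M$ write $\deg M=M\cdot H$ and $H^i(M)=H^i(\mathcal O_X(M))$. The zero class counts as effective. We use the following standard facts; see [H, Chapter V] and [D, Chapters 8 and 9].

**(F1)** We have $K_X=-H$ and $H^2=3$, and $\mathcal O_X$ is aCM. Serre duality gives $H^i(E)^*\cong H^{2-i}(E^*(-1))$, so the dual of an aCM bundle is aCM. For a class $M$ and a rank two bundle $E$, Riemann–Roch reads
$$\chi(M)=1+\tfrac12(M^2+\deg M),\qquad \chi(E)=2+\tfrac12(c_1^2+\deg c_1)-c_2,$$
$$\chi(E\otimes E^*)=4-(4c_2-c_1^2).$$
In particular $M^2\equiv\deg M\pmod 2$.

**(F2)** By the Hodge index theorem, the orthogonal complement of a class of positive square is negative definite. In particular $3M^2\le(\deg M)^2$, with equality only for $M\in\mathbb ZH$.

**(F3)** Call a class $P$ *basic* if $1\le\deg P\le3$ and $P^2=\deg P-2$. The basic classes are the 27 classes of lines, the 27 classes $H-L$ of smooth conics, and the 72 classes of twisted cubics. These curves are smooth, rational and projectively normal, so $\mathcal O_X(-P)$ and its dual $\mathcal O_X(P)$ are aCM. The lines are the only irreducible curves of negative square. Each line meets 10 others and is skew to 16.

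**(F4)** The lattice $\operatorname{Pic}X$ has an orthogonal basis $\ell,e_1,\dots,e_6$ with $\ell^2=1$, $e_i^2=-1$ and $H=3\ell-\sum e_i$. Let $W=W(E_6)$ be its group of isometries fixing $H$. Then $W$ is transitive on lines, on twisted cubic classes, on ordered pairs of skew lines, and on ordered pairs of incident lines.

**(F5)** If $\deg M>0$ and $H^0(M-H)=0$, then $h^0(M)\le\deg M$. This follows by restricting to a smooth hyperplane section, which is an elliptic curve.

**Lemma 1.** *The classes $N$ with $N^2\ge-2$ and degree $n\in\{0,1,2,3\}$ are those listed in the first four columns below. For each of them, $H+N=A+B$ for some basic classes $A,B$ with $\deg A-\deg B\in\{0,1\}$.*

| $n$ | $N^2$ | $N$ | number | example of $A$ | example of $B$ |
|---|---|---|---|---|---|
| 0 | $0$ | $0$ | 1 | $H-e_1$ | $e_1$ |
| 0 | $-2$ | $T-H$ | 72 | $\ell-e_1$ | $e_1$ |
| 1 | $-1$ | $L$ | 27 | $\ell-e_1$ | $H-e_2$ |
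| 2 | $0$ | $C$ | 27 | $\ell$ | $H-e_1$ |
| 2 | $-2$ | $L_1+L_2$ | 216 | $\ell$ | $2\ell-e_1-e_2-e_3-e_4$ |
| 3 | $3$ | $H$ | 1 | $\ell$ | $2H-\ell$ |
| 3 | $1$ | $T$ | 72 | $\ell$ | $H+\ell-e_1-e_2-e_3$ |
| 3 | $-1$ | $C+L$ | 270 | $\ell$ | $H-e_1+e_2$ |

*Proof.* Parity and (F2) leave only the eight listed pairs $(n,N^2)$. Facts (F2) and (F3) identify $N$ directly, except for the pairs $(2,-2)$ and $(3,-1)$.

In these two cases $\chi(N)>0$ and $H^2(N)=0$, so $N$ is effective. Since $N^2<0$, some line $L$ has $N\cdot L<0$. Then
$$(N-L)^2=N^2-2N\cdot L-1\ge N^2+1 .$$
Parity and (F2), applied to $N-L$, force equality. So $N-L$ is a line or a conic, and $(N-L)\cdot L=0$. The lines in the resulting decomposition are exactly those meeting $N$ negatively, so the decomposition is unique. Note that $(H-L')\cdot L=0$ if and only if $L'\cdot L=1$. The two counts are therefore $27\cdot16/2$ and $27\cdot10$.

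By (F4) each row is a single $W$-orbit. Since $W$ preserves basic classes, it suffices to give $A$ and $B$ for one class in each row. The last two columns do this. ∎

## 3. Destabilizing line bundles

A saturated rank one subsheaf of a rank two bundle $E$ gives an exact sequence
$$0\to\mathcal O_X(A)\to E\to I_Z(B)\to0,\tag{1}$$
where $I_Z$ is the ideal sheaf of a finite subscheme $Z\subset X$.

**Lemma 2.** *Let $E$ be an indecomposable aCM bundle with a sequence (1) in which $\deg A\ge\deg B$. After twisting $E$, one of the following holds.*

- (a) *$Z$ is a single point and $A=B=0$.*
- (b) *$Z=\emptyset$, $\deg A=\deg B$ and $A\ne B$.*
- (c) *$Z=\emptyset$ and $(A,B)=(L,-L)$ for a line $L$.*
- (d) *$Z=\emptyset$, the classes $A$ and $H-B$ are basic, $\deg(A-B)=1$ and $(A-B)^2=-5$.*

*In cases (c) and (d) we have $h^1(A-B)=1$. Hence, up to twist, there are only finitely many unstable indecomposable aCM bundles of rank two.*

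*Proof.* **Step 1: the scheme $Z$.** Twist so that $-2\le\deg B\le0$. Then $\deg A\ge-2$, so $H^2(A)=0$. Since $H^1(E)=0$, we get $H^1(I_Z(B))=0$. This means that $H^0(B)\to H^0(\mathcal O_Z)$ is surjective and $H^1(B)=0$.

Suppose $Z\ne\emptyset$. Then $B$ is effective, so $B=0$ and $Z$ is a single point. The group $H^1(I_Z(-1))=\mathbb C$ injects into $H^2(A-H)=H^0(-A)^*$. As $\deg A\ge0$, this forces $A=0$, which is case (a).

**Step 2: the classes $A$ and $B$.** Suppose now that $Z=\emptyset$. From $H^1(B)=0$ we get $\chi(B)\ge0$, that is, $B^2\ge\deg(-B)-2$. By Lemma 1, $-B$ is one of $0$, $T-H$, $L$, $C$. Thus $-B$ is congruent modulo $H$ to zero or to a basic class. The same argument, applied to a suitable twist of
$$0\to\mathcal O_X(-B)\to E^*\to\mathcal O_X(-A)\to0,$$
gives the same conclusion for $A$.

Since (1) does not split, $H^1(A-B)\ne0$. In particular $A\neq B$. Neither $A$ nor $B$ lies in $\mathbb ZH$, for otherwise $\mathcal O_X(A-B)$ would be aCM. So after a twist
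$$A=P,\qquad A-B=P+Q+uH,$$
where $P,Q$ are basic classes of degrees $p,q$, and $u\in\mathbb Z$.

**Step 3: the extension.** If $\deg A=\deg B$, we are in case (b). Otherwise $p+q+3u>0$, so $u\ge-1$. Then $H^1(Q+uH)=H^2(Q+uH)=0$. Restricting to a smooth rational curve in $|P|$ therefore gives
$$H^1(P+Q+uH)\cong H^1(\mathcal O_{\mathbb P^1}(k-2)),\qquad k=P\cdot Q+(u+1)p.\tag{2}$$
This group is nonzero, so $k\le0$.

If $P\cdot Q<0$, then $P=Q$ is a line and $k=u$. Since $2+3u>0$, we get $u=k=0$. This is case (c).

If $P\cdot Q\ge0$, then $P\cdot Q=0$, $u=-1$ and $k=0$, so $p+q\ge4$. By (F2), a twisted cubic class is not orthogonal to a conic or twisted cubic class. Hence $p+q=4$. So $A-B=P+Q-H$ has degree $1$ and square $(p+q-4)-2(p+q)+3=-5$. This is case (d).

In both cases $k=0$, so $h^1(A-B)=1$, and $E$ is determined by the pair $(P,Q)$. ∎

## 4. The non-simple bundles

For a point $z\in X$ we have $\operatorname{Ext}^1(I_z,\mathcal O_X)=H^1(I_z(-1))^*=\mathbb C$. For a line $L$, formula (2) with $P=Q=L$ and $u=0$ gives $h^1(2L)=1$. So there are unique non-split extensions
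$$0\to\mathcal O_X\to G_z\to I_z\to0,\qquad 0\to\mathcal O_X(L)\to G_L\to\mathcal O_X(-L)\to0 .$$
The sheaf $G_z$ is locally free by the Serre construction [HL, Theorem 5.1.1]: the Cayley–Bacharach condition is vacuous because $H^0(K_X)=0$. All these bundles have $c_1=0$ and $c_2=1$, so they are self-dual. The sequences show that $G_z$ is strictly semistable and that $G_L$ is unstable.

**Proposition 3.** *The normalized aCM bundles of rank two that are indecomposable but not simple are exactly the $G_z$ and the $G_L$. These are pairwise non-isomorphic.*

*Proof.* Let $E$ be such a bundle. Then $\operatorname{End}E$ is a finite-dimensional local algebra different from $\mathbb C$, so it contains some $\varphi\ne0$ with $\varphi^2=0$. The kernel and image of $\varphi$ give a sequence (1) with $I_Z(B)\subset\mathcal O_X(A)$. Hence $A-B$ is effective, and Lemma 2 applies. An effective class of degree $0$ is zero, and one of degree $1$ is a line, of square $-1$. This excludes (b) and (d), so $E$ is a twist of some $G_z$ or $G_L$.

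Conversely, $G_L$ is aCM because it is an extension of aCM line bundles. For $t\ge0$ we have $H^1(I_z(t))=0$, hence $H^1(G_z(t))=0$. Serre duality gives the same vanishing for $t<0$.

Let $G$ be any of these bundles. It is normalized and $h^0(G)=1$. Its section vanishes exactly on $z$, respectively $L$, so the bundles are pairwise non-isomorphic. The quotient in the defining sequence embeds in the subsheaf, so $G$ is not simple. If $G$ were a direct sum of line bundles, its section would lie in one summand. That summand would be the saturation $\mathcal O_X$ or $\mathcal O_X(L)$ of the section, and the defining sequence would split. So $G$ is indecomposable. ∎

## 5. Chern classes of the simple bundles

For an aCM bundle $E$ of rank two, write $c_1(E)=H+N$ and $n=\deg N$. Call $E$ *balanced* if
$$H^0(E(-1))=H^0(E^*)=0 .$$
Since $\chi(E^*)=h^0(E^*)+h^0(E(-1))$, this is equivalent to $\chi(E^*)=0$. By Riemann–Roch it is also equivalent to each of the equalities
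$$c_2=2+\tfrac12(N^2+n),\qquad 4c_2-c_1^2=N^2+5.\tag{3}$$

The map $E\mapsto E'=E^*(1)$ is an involution on balanced bundles. It replaces $N$ by $-N$, and it preserves simplicity, stability and semistability.

A balanced bundle has $H^2(E)=H^0(E^*(-1))^*=0$, so $h^0(E)=\chi(E)=\chi(E^*)+\deg c_1$. Thus
$$h^0(E)=3+n,\qquad h^0(E')=3-n.\tag{4}$$
In particular, a balanced bundle is normalized if and only if $n\ge-2$.

**Proposition 4.** *Let $E$ be a simple aCM bundle of rank two.*

- (i) *If $E$ is normalized, then it is balanced and $-2\le n\le3$.*
- (ii) *If $E$ is balanced, then $\operatorname{Ext}^2(E,E)=0$ and $\dim\operatorname{Ext}^1(E,E)=N^2+2$. In particular $N^2\ge-2$.*
- (iii) *If $E$ is balanced and has a sequence (1) with $\deg A>\deg B$, then $2\deg A=n+4$ and $N^2=0$.*

*Proof.* (i) Nonzero maps $E\to\mathcal O_X$ and $\mathcal O_X\to E$ would compose to an endomorphism of rank one. So $H^0(E^*)=0$. The bounds on $n$ follow from (4).

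(ii) The space $\operatorname{Ext}^2(E,E)$ is dual to $\operatorname{Hom}(E,E(-1))$. A nonzero element of the latter, multiplied by linear forms, would give four independent endomorphisms. So this space vanishes. By (F1) and (3), $1-\dim\operatorname{Ext}^1(E,E)=4-(N^2+5)$.

(iii) Since $G_L$ is not simple, we are in case (d) of Lemma 2. So $\deg A-\deg B=1$, and $N^2+5=4c_2-c_1^2=-(A-B)^2=5$. ∎

Now apply Lemma 1 to $N$ if $n\ge0$, and to $-N$ if $n<0$. For a normalized simple bundle, $N$ is one of
$$H,\quad T,\quad C+L,\quad \pm C,\quad \pm(L_1+L_2),\quad \pm L,\quad 0,\quad T-H .$$
These are the eleven rows other than G. Their entries $c_2$ and "num" are given by (3) and Lemma 1, and the entry "dim" equals $N^2+2$.

## 6. Resolutions

The module $\bigoplus_tH^0(E(t))$ is Cohen–Macaulay of codimension one over the polynomial ring. Hence its minimal resolution has length one, and Gen and Syz have the same rank [B, Theorem A]. Call a summand $\mathcal O(-i)$ of Gen a *generator* of degree $i$, and a summand $\mathcal O(-i)$ of Syz a *relation* of degree $i$.

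Since $\mathcal Ext^1_{\mathbb P^3}(E,\mathcal O)\cong E^*(3)$, the transposed matrix gives the minimal resolution of $E^*(3)$. This yields the following rule.

> **Transposition.** Generators of $E$ of degree $i$ correspond to relations of $E^*$ of degree $3-i$. Relations of $E$ of degree $i$ correspond to generators of $E^*$ of degree $3-i$.

**Type G.** Let $G$ be $G_z$ or $G_L$. It has one generator of degree $0$ and none of lower degree. Being torsion-free, it has no relation of degree $\le1$. As $G\cong G^*$, it has no generator of degree $\ge2$. Riemann–Roch gives $h^0(G(1))=7$, so there are $7-4=3$ generators of degree $1$. By transposition, $\operatorname{Syz}=\mathcal O(-2)^3\oplus\mathcal O(-3)$.

The next proposition gives the other eleven resolutions.

**Proposition 5.** *A simple balanced bundle $E$ has*
$$\operatorname{Gen}=\mathcal O^{3+n}\oplus\mathcal O(-1)^x,\qquad\operatorname{Syz}=\mathcal O(-1)^y\oplus\mathcal O(-2)^{3-n},\qquad y-x=2n .$$
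*Here $\min(x,y)=0$ if $N\neq0$, and $x=y=1$ if $N=0$. Moreover, if $n\ge0$, a general section of $E$ has finite zero scheme.*

*Proof.* The generators of $E$ have degree $\ge0$, so by minimality its relations have degree $\ge1$. Likewise the generators of $E^*$ have degree $\ge1$, and its relations have degree $\ge2$. Transposition and (4) now give the stated shape, and equality of ranks gives $y-x=2n$.

Passing to $E'$ exchanges $x$ and $y$, so it suffices to compute $y$ when $n\le0$. By minimality, relations of degree $1$ involve only generators of degree $0$. Hence $y=h^0(\mathcal K(1))$, where $\mathcal K$ is the kernel of
$$\mathrm{ev}\colon H^0(E)\otimes\mathcal O_X\to E .$$
We use the following observation, valid for $n\le0$.

$(*)$ *If $r\ge2$ linearly independent sections of $E$ generate a subsheaf of rank one, then $r=2$ and $N=0$.*

Indeed, the saturation $\mathcal O_X(A)$ of that subsheaf has $\deg A\ge r$ by (F5), so it destabilizes $E$. Proposition 4(iii) gives $2r\le n+4$ and $N^2=0$. So $r=2$ and $n=0$, and then $N=0$ by (F2).

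If $n<0$, then $h^0(E)\le2$. By $(*)$ the map ev is injective, so $y=0$.

If $n=0$, then $h^0(E)=3$, and ev has generic rank two by $(*)$. Its kernel is reflexive of rank one, say $\mathcal K=\mathcal O_X(-M)$, and $y=h^0(H-M)$. Its cokernel is a torsion sheaf. The curves in the support of this cokernel, counted with multiplicity, form an effective divisor $R$ of class $H+N-M$. There are two cases.

- Suppose $R=0$. Then $y=h^0(-N)$, which is $1$ if $N=0$ and $0$ otherwise.
- Suppose $R\ne0$, so that $\deg M\le2$. The inclusion $\mathcal K\subset\mathcal O_X^3$ is given by three sections of $\mathcal O_X(M)$. They vanish on no common curve, because the quotient is torsion-free. Also $M\ne0$, because $H^0(\mathcal K)=0$. So $M^2\ge0$, and $M$ is a conic class by Lemma 1. Hence $y=1$. Since $h^0(M)\le2$, a change of basis puts $\mathcal K$ inside $\mathcal O_X^2$. Then $(*)$ gives $N=0$.

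This determines the resolution.

Finally let $n\ge0$. If $N\ne0$, then $x=0$, so $E$ is globally generated. If $N=0$, then $R$ is zero or a reduced line. In that case ev is surjective outside $R$ and a finite set. It does not vanish along the line, since the line has multiplicity one in $R$. In all cases a general section has finite zero scheme. ∎

## 7. Existence, families and stability

The involution $E\mapsto E'$ reduces the cases $n=-1,-2$ to $n=1,2$. So fix a class $N$ as in Lemma 1, and put
$$D=H+N,\qquad c=2+\tfrac12(N^2+n)\ \ge\ 1+\tfrac n2 .$$
By (3) and (4), every rank two aCM bundle with Chern classes $(D,c)$ is balanced and normalized.

Write $D=A+B$ as in Lemma 1. Since $A^2+B^2=\deg D-4$, we have
$$A\cdot B=c,\qquad (A-B)^2=-(N^2+5)\le-3.\tag{5}$$

**Proposition 6.** *There is a flat family of aCM bundles with Chern classes $(D,c)$, over an irreducible base, that contains all the simple ones. Its general member is stable.*

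*Proof.* **The family.** The Hilbert scheme $\operatorname{Hilb}^c(X)$ is smooth and irreducible [Fo]. Let $U$ be its open subset defined by $H^0(I_Z(N))=0$. For every $Z$ we have $\chi(I_Z(N))=\chi(N)-c=-1$ and $H^2(I_Z(N))=H^2(N)=0$. So for $Z\in U$, the space
$$\operatorname{Ext}^i(I_Z(D),\mathcal O_X)=H^{2-i}(I_Z(N))^*$$
is one-dimensional for $i=1$ and zero otherwise. There is thus a unique non-split extension
$$0\to\mathcal O_X\to E_Z\to I_Z(D)\to0 .$$
Because Hom vanishes and $\operatorname{Ext}^1$ has constant dimension one, the $E_Z$ are the fibres of a flat family over $U$, the universal extension [L]. Let $V\subset U$ be the open subset where $E_Z$ is an aCM vector bundle.

Suppose an aCM bundle $E$ with Chern classes $(D,c)$ has a section with finite zero scheme $Z$. The Koszul complex presents $E$ as an extension of $I_Z(D)$ by $\mathcal O_X$. This extension does not split, since $Z\ne\emptyset$. Also $H^0(I_Z(N))=0$, since $H^0(E(-1))=H^1(\mathcal O_X(-1))=0$. So $Z\in V$ and $E\cong E_Z$.

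By Proposition 5, this applies to every simple $E$. It also applies to $\mathcal O_X(A)\oplus\mathcal O_X(B)$, because irreducible curves in the distinct classes $A$ and $B$ meet in a finite scheme. Hence $V$ is nonempty and irreducible.

**Stability.** Let $Z\in V$, and suppose $E_Z$ is not stable. Then it has a subsheaf $\mathcal O_X(D-M)$ with $\deg M\le(3+n)/2$. This subsheaf has positive degree, so it maps nontrivially to $I_Z(D)$. Thus $H^0(I_Z(M))\ne0$. The bound on $\deg M$ gives $\deg M\le3$ and $\deg M\le c+\frac12$.

We have $M\ne H$. Otherwise $n=3$ and $E_Z(-N)\cong E_Z'$ would have a nonzero section, contrary to (4). By (F5), or trivially if $M=0$, it follows that $h^0(M)\le c$. So $H^0(I_Z(M))=0$ when $Z$ consists of $c$ general points. There are only finitely many effective classes $M$ of degree at most $3$, so $E_Z$ is stable for general $Z$. ∎

Being aCM is an open condition, so the stable aCM bundles with Chern classes $(D,c)$ form an open subset of the moduli space of stable bundles. By Proposition 6 this subset is the image of a nonempty open subset of $V$, so it is nonempty and irreducible.

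At a stable bundle with $\operatorname{Ext}^2(E,E)=0$, the moduli space is smooth with tangent space $\operatorname{Ext}^1(E,E)$ [HL, Corollary 4.5.2]. By Proposition 4(ii), our subset is therefore smooth of dimension $N^2+2$.

**Proposition 7.** *Among the simple aCM bundles with Chern classes $(D,c)$, there is a strictly semistable one if and only if $n$ is odd. There is an unstable one if and only if $N^2=0$.*

*Proof.* A strictly semistable rank two bundle has even degree $3+n$. An unstable simple bundle has $N^2=0$ by Proposition 4(iii). So both conditions are necessary.

For the converse we use (5).

- If $n$ is odd, then $\deg(A-B)=0$. Also $N^2\ge-1$ by parity, so $(A-B)^2\le-4$.
- If $N^2=0$, then $n$ is even, so $\deg(A-B)=1$ and $(A-B)^2=-5$.

In both cases $\chi(A-B)<0$, so there is a non-split extension
$$0\to\mathcal O_X(A)\to E\to\mathcal O_X(B)\to0 .$$
The bundle $E$ is aCM with Chern classes $(D,c)$. It is strictly semistable in the first case and unstable in the second.

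It remains to see that $E$ is simple. Neither $A-B$ nor $B-A$ is effective, since both have degree $\le1$ and square $\le-3$. So any endomorphism of $E$ preserves $\mathcal O_X(A)$. After subtracting a scalar, it factors through a map $\psi\colon\mathcal O_X(B)\to E$. The composite of $\psi$ with $E\to\mathcal O_X(B)$ is zero, because the extension does not split. So $\psi$ lands in $\mathcal O_X(A)$, and therefore $\psi=0$. ∎

**Proof of the Theorem.** Proposition 3 shows that the non-simple bundles are exactly those described in statement 3, and their resolution is computed at the start of §6. For the simple bundles, §5 gives the Chern classes and their number, and Proposition 5 gives the resolutions. Proposition 6 and the two paragraphs after it show that every listed $c_1$ occurs, and they prove statement 2. Statement 4 follows from Propositions 3, 6 and 7 and the last assertion of Lemma 2. ∎
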